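\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Failure of stochastic homogenization]{Perron's solutions of the Bernoulli problem need not homogenize in stationary ergodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge2$ we construct a smooth, isotropic and mixing random coefficient for which the least solution of the one-phase Bernoulli problem almost surely has no homogenization limit. For convex data, each slope in a whole interval is the effective free boundary condition along a deterministic sequence of scales.
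\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$, $n\ge 2$, be the closure of a nonempty bounded open set with $C^2$ boundary. Let $\lambda>0$, and let $f$ be bounded and continuous on $\R^n$. Given a continuous coefficient $Q$ with $1\le Q\le\Lambda$ and a scale $\eps>0$, we study the problem
\begin{equation}\label{FB}
\begin{cases}
\Delta u=f&\text{in }\{u>0\}\setminus K,\\
|\nabla u|=Q(x/\eps)&\text{on }\p\{u>0\},\\
u=\lambda&\text{on }K.
\end{cases}
\end{equation}
The set $\{u>0\}$ models the region wetted by a drop, and $Q$ is the local contact slope of a heterogeneous surface. In general there are many solutions. The least one describes a contact line that has advanced to rest; see \cite{FSm,F}.

Our aim is to decide whether the least solution homogenizes whenever $Q$ is a stationary ergodic random field. We show that it does not. As in \cite{C,DFS}, the solution is an infimum of supersolutions, which we take in the viscosity sense.

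\begin{defn}\label{super}
A lower semicontinuous function $w:O\to[0,\infty)$ is a \emph{supersolution for $(Q,f)$} in the open set $O$ if the following holds. Whenever $\varphi\in C^2$, $w-\varphi$ has a local minimum at $z\in O$, and $\Delta\varphi(z)>f(z)$, we have
$$w(z)=0\quad\text{and}\quad|\nabla\varphi(z)|\le Q(z).$$
The class $\F(Q)$ consists of the nonnegative $w\in C(\R^n)$ such that $w\ge\lambda$ on $K$ and $w$ is a supersolution for $(Q,f)$ in $\R^n\setminus K$.
\end{defn}

We call the data $(K,\lambda,f)$ \emph{admissible} if $\F(1)$ contains a function $\bar w$ with compact support. This is automatic when $f\ge0$. For admissible data, Perron's solution is
$$u_\eps=\inf\{w:\ w\in\F(Q(\cdot/\eps))\}.$$
Our main result is the following.

\begin{thm}\label{main}
Let $n\ge2$ and $1<a<\Lambda$. There is a random coefficient $Q$ with these properties.
\begin{itemize}
\item[(i)] $1\le Q\le\Lambda$, and the derivatives of $Q$ of each order are bounded by deterministic constants.
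\item[(ii)] The law of $Q$ is invariant under all isometries of $\R^n$.
\item[(iii)] If $d\ge2$, and the events $E,E'$ depend on the restrictions of $Q$ to $B_r$ and to $\R^n\setminus B_{r+d}$ respectively, then
$$|\PP(E\cap E')-\PP(E)\PP(E')|\le C(1+r)\frac{\log d}{d}.$$
In particular $Q$ is mixing, hence ergodic.
\item[(iv)] Almost surely, for all admissible data, $u_\eps$ has no limit in $L^1_{loc}(\R^n\setminus K)$ as $\eps\to0$.
\end{itemize}
\end{thm}

For convex data we can identify a continuum of limits. We use the following result of \cite{HS}. If $K$ is convex and $b>0$, there are a bounded convex $C^2$ domain $D_b\supset K$ and a function $U_b\in C(\R^n)$ which equals $\lambda$ on $K$, is harmonic in $D_b\setminus K$, vanishes outside $D_b$, and is $C^1$ up to $\p D_b$ with $|\nabla U_b|=b$ there. When $K$ is a ball, $U_b$ is an explicit radial function.

\begin{thm}\label{limits}
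The coefficient in Theorem $\ref{main}$ also satisfies the following.
\begin{itemize}
\item[(i)] For each $b\in[a,\Lambda]$ there is a deterministic sequence of scales $\eps\to0$ along which, almost surely, $u_\eps\to U_b$ uniformly for every convex $K$, every $\lambda>0$ and $f=0$.
\item[(ii)] Almost surely, if $w$ is a supersolution for $(Q,0)$ in $\R^n$ which vanishes somewhere, and $w\ge\alpha\,x\cdot e-C$ for a unit vector $e$, then $\alpha\le a$.
\end{itemize}
\end{thm}

Thus $u_\eps$ does not converge even in law. Since $a$ may be close to $1$, the limiting slopes fill nearly the whole range of $Q$. By (ii), these slopes are not detected by plane-like solutions, which are the basis of the periodic theory. The same failure occurs for a receding contact line.

\begin{thm}\label{dual}
There is a random coefficient with values in $[1/\Lambda,1]$, satisfying the derivative bounds and properties {\rm(ii)} and {\rm(iii)} of Theorem $\ref{main}$, for which the following holds. For each $b\in[1/\Lambda,1/a]$, the largest subsolution of the problem in Section $\ref{secdual}$ converges almost surely, along a deterministic sequence of scales, to the radial solution with slope $b$.
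\end{thm}

For periodic $Q$, pinning and facets were found by Caffarelli and Lee \cite{CL} and by Kim \cite{K}. Feldman \cite{F} constructed the interval of pinned slopes and studied limit shapes; see also \cite{FSm,FH,FK} for related models and \cite{AFS} for recent work on extremal solutions. In arbitrary stationary ergodic media, homogenization holds for uniformly elliptic equations \cite{CSW} and for the Hele-Shaw problem without pinning \cite{KM}. To our knowledge, the corresponding question for Perron's solution of \eqref{FB} was open. We make no claim about media that mix faster than in (iii).

We take from \cite{C,DFS} the method of lowering a supersolution by a replacement that stays in the admissible class. In particular we use the obstacle replacement of \cite{DFS}, which allows $f$ to change sign. The use of long thin defects on a lacunary sequence of scales is due to Ziliotto \cite{Z}, for Hamilton--Jacobi equations; see also \cite{FSo}. That layered media hold fronts parallel to the layers is known from \cite{CL,K,F}.

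The new difficulty is that defects which are frequent at their own scale tend to pin the free boundary at all larger scales as well. Their effect would then accumulate instead of oscillating. We prove that bounded \emph{flat} walls are an exception. They can confine a convex drop smaller than themselves, but finitely many of them, even if they cross, cannot hold a planar front.

Section \ref{secprel} contains the basic lemmas, and Section \ref{secwalls} the result on flat walls. The coefficient is built in Section \ref{secmedium}. In Section \ref{seclower} we find the supersolution condition satisfied by the limits. Sections \ref{secconvex} and \ref{secgeneral} complete the proofs of Theorems \ref{limits} and \ref{main}, and Section \ref{secdual} proves Theorem \ref{dual}.

Constants denoted by $c$, $C$ never depend on $\eps$, on the realization of $Q$, or on the level $k$ of the construction. Harnack's inequality and interior estimates are used as in \cite{GT}.

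\section{Preliminaries}\label{secprel}

This section collects four lemmas on supersolutions.

{\bf Notation.} We write $\|f\|=\sup|f|$, and $e,\nu$ denote unit vectors. A \emph{disc} is a closed $(n-1)$-dimensional ball in a hyperplane. The lower limit of a sequence $w_j$ is
$${\liminf}_*\,w_j(x)=\liminf_{j\to\infty,\ y\to x}w_j(y).$$

Definition \ref{super} is local. It is preserved by taking the minimum of two supersolutions and by increasing $Q$ or $f$. Positive constants are supersolutions if $f\ge0$. If $w$ is a supersolution for $(Q(\cdot/\eps),f)$, then $w(\eps\,\cdot)/\eps$ is one for $(Q,\eps f(\eps\,\cdot))$. Testing with $\alpha't+Mt^2$, where $t=(x-z)\cdot e$, $0<\alpha'<\alpha$ and $M$ is large, shows that
\begin{equation}\label{plane}
w(z)=0\ \text{ and }\ w\ge\alpha(x-z)\cdot e\ \text{ near }z\quad\Longrightarrow\quad\alpha\le Q(z).
\end{equation}

\begin{lem}\label{stab}
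Let $w_j$ be locally uniformly bounded supersolutions for $(Q_j,f_j)$, with $f_j\to f$ locally uniformly, and let $w={\liminf}_*w_j$. Suppose that $w-\varphi$ has a local minimum at $z$ and $\Delta\varphi(z)>f(z)$. Then $w(z)=0$. Moreover, along a subsequence there are $z_j\to z$ and $p_j\to\nabla\varphi(z)$ such that $w_j(z_j)=0$, $|p_j|\le Q_j(z_j)$ and
$$w_j(x)\ge p_j\cdot(x-z_j)-C_0|x-z_j|^2\quad\text{in }B_r(z_j),$$
with $r,C_0$ independent of $j$.
\end{lem}

\begin{proof}
Subtract $|x-z|^4$ from $\varphi$ to make the minimum strict. Along a subsequence, $w_j-\varphi$ attains its minimum over a fixed ball around $z$ at points $z_j\to z$ (see \cite[Section 6]{CIL}). Apply Definition \ref{super} at $z_j$, set $p_j=\nabla\varphi(z_j)$, and use Taylor's formula.
\end{proof}

The next lemma is a version of \cite[Lemma 2.1]{DFS} with an explicit constant.

\begin{lem}\label{barrier}
Let $w$ be a supersolution for $(Q,f)$ near $\overline B_\rho(c)$, positive in $B_\rho(c)$, and zero at $y\in\p B_\rho(c)$. If $0<s<\rho$ and $w\ge m>0$ on $\overline B_{\rho-s}(c)$, then
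$$\Big(1-\frac s\rho\Big)^{n+1}\frac ms\le\max\{Q(y),\rho\|f\|\}.$$
\end{lem}

\begin{proof}
Let $\psi$ be the multiple of $|x-c|^{-n}-\rho^{-n}$ that equals $m$ on $\p B_{\rho-s}(c)$, and let $p=|\nabla\psi(y)|$. Then $p\ge(1-s/\rho)^{n+1}m/s$. In the annulus between the two spheres, $|\nabla\psi|\ge p$ and $\Delta\psi\ge2p/\rho$.

Assume $p>\rho\|f\|$. Since $w>0$ in the open annulus, $w-\psi$ has no minimum there, and so $w\ge\psi$. As $\psi<0$ outside $\overline B_\rho(c)$, the function $\psi$ touches $w$ from below at $y$. Hence $p\le Q(y)$.
\end{proof}

We also need the classical fact that reentrant corners force an infinite slope.

\begin{lem}\label{corner}
Let $w$ be a supersolution for $(\Lambda,0)$ with $w(y)=0$. Suppose that two balls contained in $\{w>0\}$ have $y$ on their boundary, with inner normals $\nu$ and $\nu'\ne-\nu$. Then $\nu=\nu'$.
\end{lem}

\begin{proof}
Let $y=0$ and $\nu\neq\nu'$. The spherical domain
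$$\Sigma=\{\omega\in S^{n-1}:\max(\omega\cdot\nu,\omega\cdot\nu')>0\}$$
is connected and strictly larger than a hemisphere. Its first Dirichlet eigenvalue is therefore less than $n-1$. The same holds for some smooth domain $\Sigma'\Subset\Sigma$ containing $\{\omega\cdot\nu\ge1/2\}$. So the cone over $\Sigma'$ carries a positive harmonic function $h$, zero on the boundary and homogeneous of some degree $\gamma\in(0,1)$.

Near $0$, the closed cone without its vertex lies in the union of the two balls. By comparison, $w\ge ch$ in the cone near $0$. Hence $w\ge c\rho^\gamma$ on $\overline B_{\rho/2}(\rho\nu)$ for small $\rho$. Lemma \ref{barrier} in $B_\rho(\rho\nu)$ gives $c\rho^{\gamma-1}\le\Lambda$, which fails as $\rho\to0$.
\end{proof}

\begin{lem}\label{perron}
Let the data be admissible, let $Q$ be continuous with $1\le Q\le\Lambda$, and let $u=\inf\F(Q)$.
\begin{itemize}
\item[(i)] $u\ge\lambda/2$ in a neighborhood of $K$ that does not depend on $Q$.
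\item[(ii)] On each compact subset of $\R^n\setminus K$, $u$ is Lipschitz with a constant independent of $Q$, and is a uniform limit of functions $w\in\F(Q)$ with $w\le\bar w$.
\item[(iii)] $u$ is a supersolution in $\R^n\setminus K$, and $\Delta u=f$ in $\{u>0\}\setminus K$.
\end{itemize}
\end{lem}

\begin{proof}
The set $K$ is a union of balls $\overline B_r(c)$ of a fixed radius. Take $\psi$ as in Lemma \ref{barrier} with $\rho=r+s$ and $m=\lambda$. Choose $s$ so small that $p>\max\{\Lambda,\rho\|f\|\}$. For $w\in\F(Q)$, a negative minimum of $w-\psi$ in the annulus would lie outside $K$, and would force $|\nabla\psi|\le\Lambda$. Thus $w\ge\psi$, which gives (i).

Next we perform the replacement of \cite[Lemma 3.4]{DFS}. Let $w\in\F(Q)$, $w\le\bar w$, and $O=\{w>0\}\setminus K$. Let $\tilde w$ be the least nonnegative function with $\Delta\tilde w\le f$ in $O$ and boundary values at least $w$. This solution of the obstacle problem is continuous in $O$ and solves $\Delta\tilde w=f$ where it is positive (subtract a solution of Poisson's equation and see \cite[Chapter 9]{HKM}).

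We have $0\le\tilde w\le w$, and $\tilde w$ lies above the generalized solution of $\Delta h=f$ in $O$ with boundary values $w$. The points of $\p K$ are regular for $O$, and $w=0$ on the rest of $\p O$. Hence $\tilde w$, extended by $w$ outside $O$, is continuous. It belongs to $\F(Q)$. Indeed $\Delta\tilde w\le f$ in $O$, and a test function for $\tilde w$ at a zero of $w$ is also a test function for $w$.

Suppose that $0<d=\dist(x,\{\tilde w=0\})\le\frac12\dist(x,K)$. Harnack's inequality gives $\tilde w\ge c\tilde w(x)-Cd^2$ in $\overline B_{d/2}(x)$. By Lemma \ref{barrier}, $\tilde w(x)\le Cd$, and then $|\nabla\tilde w(x)|\le C$. At the other points of $\{\tilde w>0\}\setminus K$ we use interior estimates and $\tilde w\le\bar w$.

The replacements are therefore locally equi-Lipschitz outside $K$. Their infimum is $u$, and the minimum of finitely many of them lies above another one. This proves (ii), and (iii) follows by passing to the limit.
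\end{proof}

\section{Flat walls do not hold a planar front}\label{secwalls}

We first treat walls of zero thickness. A compactness argument then gives a statement that can be iterated over scales.

\begin{prop}\label{sharp}
Let $0<q\le\Lambda$ and $\alpha>q$. Let $S$ be a finite union of discs of radius $1$, no two of which have parallel normals. Put $Q=\Lambda$ on $S$ and $Q=q$ elsewhere. Then no supersolution $w$ for $(Q,0)$ in $B_3$ satisfies $w(0)=0$ and $w\ge\alpha\,x\cdot e$.
\end{prop}

\begin{proof}
Suppose that $w$ exists, and set $Z=\{w=0\}$ and $\Pi=\{x\cdot e=0\}$. The set $Z$ is closed in $B_3$ and lies in $\{x\cdot e\le0\}$. By \eqref{plane}, $Z\cap\Pi\subset S$. At most one disc lies in $\Pi$, and the others meet $\Pi$ in sets of zero $(n-1)$-dimensional measure. So $S$ does not cover $\Pi\cap B_2$. Since $0\in Z\cap\Pi$, we reach a contradiction by showing that $Z\cap\Pi\cap B_2$ is open in $\Pi$.

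Fix $z\in Z\cap\Pi\cap B_2$, and let $\Pi_1,\dots,\Pi_m$ be the hyperplanes of the discs through $z$. Choose $\kappa,r\in(0,1/4)$ so that $B_r(z)$ meets no other disc and
$$(1-2\kappa)^{n+1}(1-\kappa)\alpha>q.$$

\emph{Step 1: nearest zeros lie on the walls.} For $c$ near $c_0=z+re$, let $\rho=\dist(c,Z)$ and let $y$ be any point of $Z$ nearest to $c$. The ball $\overline B_r(c_0)$ meets $\{x\cdot e\le0\}$ only at $z$. Hence $\rho\to r$ and $y\to z$ as $c\to c_0$. Choose an open ball $\mathcal U$ around $c_0$ such that, for all $c\in\mathcal U$ and all such $y$,
$$y\in B_r(z),\qquad \rho\ge r/2,\qquad\rho-c\cdot e\le\kappa^2r,\qquad (c-y)\cdot e>0,$$
and $c-y$ is not normal to any $\Pi_i\ne\Pi$.

With $s=\kappa r$ we have $w\ge\alpha(1-\kappa)s$ on $\overline B_{\rho-s}(c)$. Lemma \ref{barrier} gives $Q(y)>q$. Thus $y\in\Pi_i$ for some $i$.

\emph{Step 2: the contact is flat.} Let $E_i$ be the set of $c\in\mathcal U$ that have a nearest zero in $\Pi_i$. These finitely many sets are closed in $\mathcal U$ and cover it. So the union of their interiors is dense in $\mathcal U$.

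Take $c$ in the interior of $E_i$, with nearest zero $y\in\Pi_i$, and let $\nu_i$ be a normal to $\Pi_i$. For small $t\neq0$ the point $c_t=c+t\nu_i$ is in $E_i$, so
$$\dist(c_t,Z)=\dist(c_t,Z\cap\Pi_i).$$
Moving a point along $\nu_i$ does not change its nearest points in a subset of $\Pi_i$. Therefore $y$ is also a nearest zero for $c_t$.

By Lemma \ref{corner}, $c_t-y$ is parallel to $c-y$. Hence $c-y$ is parallel to $\nu_i$. By the choice of $\mathcal U$ this forces $\Pi_i=\Pi$, and $y$ is the orthogonal projection of $c$ onto $\Pi$. So $Z$ contains the projection of a dense subset of $\mathcal U$. Being closed, it contains a neighborhood of $z$ in $\Pi$.
\end{proof}

\begin{defn}
Let $L\ge1$. A coefficient $Q$ is \emph{$(q,L)$-permeable} if there are no $z\in\R^n$, no unit vector $e$ and no supersolution $w$ for $(Q,1/L)$ in $B_L(z)$ such that
$$w(z)=0\quad\text{and}\quad w(x)\ge q\,(x-z)\cdot e-1/L\ \text{ in }B_L(z).$$
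An \emph{$(R,\theta)$-system} is the union of a family of discs of radius $R$ in which any two discs with centers at distance at most $10R$ have normal lines at an angle of at least $\theta$.
\end{defn}

\begin{lem}\label{rescale}
Let $w$ be a supersolution for $(Q(\cdot/\eps),f)$ in $B_r(z)$ with $w(z)=0$ and $w\ge p\cdot(x-z)-C_0|x-z|^2$. Suppose that $Q\le Q'$ in $B_L(z/\eps)$, where $Q'$ is $(q,L)$-permeable. If $\eps L\le r$ and $(C_0+\|f\|)\eps L^3\le1$, then $|p|<q$.
\end{lem}

\begin{proof}
The function $v=w(\eps\,\cdot)/\eps$ is a supersolution for $(Q',1/L)$ in $B_L(z/\eps)$. It vanishes at the center, and $v(z/\eps+\xi)\ge\max\{0,p\cdot\xi-1/L\}$. If $|p|\ge q$, this contradicts permeability with $e=p/|p|$.
\end{proof}

\begin{prop}\label{induct}
{\rm(a)} For $q>1$, the constant $1$ is $(q,L)$-permeable for all large $L$.

{\rm(b)} Let $1<q<q'\le\Lambda$, $L\ge1$ and $\theta>0$. The following holds for all $R\ge R_*(n,\Lambda,q,q',L,\theta)$. Let $Q'$ be $(q,L)$-permeable, let $S$ be an $(R,\theta)$-system, and suppose that
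$$Q\le\Lambda\ \text{ in }\R^n,\qquad Q\le Q'\ \text{ in }\{\dist(\cdot,S)>3\}.$$
Then $Q$ is $(q',R^2)$-permeable.
\end{prop}

\begin{proof}
If (a) fails along $L_j\to\infty$, translate the offending functions $w_j$ to the origin and let their directions converge to $e$. By Lemma \ref{stab}, ${\liminf}_*\min\{w_j,q\}$ is a supersolution for $(1,0)$ in $B_1$. It vanishes at $0$ and lies above $q\,x\cdot e$, contrary to \eqref{plane}.

If (b) fails, there are $R_j\to\infty$ and corresponding $Q_j',Q_j,S_j,w_j$, with base point $0$ and directions $e_j\to e$. The functions
$$\hat w_j(x)=\min\{w_j(R_jx)/R_j,\,3\Lambda\}$$
are supersolutions for $(Q_j(R_j\,\cdot),1/R_j)$ in $B_3$. Their lower limit $w$ satisfies $w(0)=0$ and $w\ge q'x\cdot e$.

Only the discs of $S_j/R_j$ centered in $\overline B_4$ can meet $B_3$. Their normals are $\theta$-separated, so their number is bounded in terms of $n$ and $\theta$. We pass to a subsequence, before forming $w$, along which they converge. The limit is a finite union $S$ of unit discs with pairwise nonparallel normals.

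Let $\varphi$ touch $w$ from below at $z\in B_3$, with $\Delta\varphi(z)>0$. By Lemma \ref{stab}, $w(z)=0$ and $|\nabla\varphi(z)|\le\Lambda$. If $z\notin S$, then $Q_j\le Q_j'$ in $B_L(R_jz_j)$ for large $j$. Lemma \ref{rescale} with $\eps=1/R_j$ then gives $|\nabla\varphi(z)|\le q$. This contradicts Proposition \ref{sharp}.
\end{proof}

\section{Construction of the coefficient $Q$}\label{secmedium}

Here we define $Q$ and prove parts (i)--(iii) of Theorem \ref{main}.

Fix numbers $1<q_0<q_1<\dots<a$. Fix also a sequence $b_k\in[a,\Lambda]$, $k\ge1$, that has every point of $[a,\Lambda]$ as a limit point. Choose $L_0\ge 1$ so that the constant $1$ is $(q_0,L_0)$-permeable. Level $k\ge1$ has parameters $\mu_k\ge1$, $\theta_k>0$ and $R_k$, chosen below in this order. We set
$$L_k=R_k^2,\qquad\eps_k=4k/R_k.$$

Let $\mathcal P_k$ be independent Poisson processes of discs of radius $R_k$. The centers have intensity $\mu_kR_k^{-n}$, and the normal lines are uniformly distributed. We apply a hard-core thinning of Mat\'ern type: a disc is deleted if another disc of $\mathcal P_k$ has its center within distance $10R_k$ and its normal at an angle less than $\theta_k$. The union $S_k$ of the remaining discs is an $(R_k,\theta_k)$-system.

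Put $\tilde Q_0=1$ and
$$
\tilde Q_k(x)=\begin{cases}
b_k&\text{if }\dist(x,S_k)\le2,\\
1&\text{if }2<\dist(x,S_k)\le L_{k-1}+4,\\
\tilde Q_{k-1}(x)&\text{otherwise.}
\end{cases}
$$
Let $Q_k=\zeta*\tilde Q_k$, where $\zeta\geq0$ is a radial mollifier supported in $B_1$. Then $1\le Q_k\le\Lambda$, and
\begin{equation}\label{Qk}
\begin{aligned}
Q_k&=b_k&&\text{on }S_k,\\
Q_k&\le b_k&&\text{in }\{\dist(\cdot,S_k)\le L_{k-1}+3\},\\
Q_k&\le Q_{k-1}&&\text{in }\{\dist(\cdot,S_k)>3\}.
\end{aligned}
\end{equation}

{\bf Choice of $\mu_k$ and $\theta_k$.} Let $G_k$ be the following event. For every $e$ and every $|t|\le k$ there are $\nu,\tau$ with
\begin{equation}\label{walls}
|\nu-e|+|\tau-t|\le1/k,\qquad\{x\cdot\nu=\tau\}\cap B_k\subset\eps_kS_k.
\end{equation}
The discs of $\eps_k\mathcal P_k$ have radius $4k$, and the law of $\eps_kS_k$ does not depend on $R_k$. Any of these discs centered in $B_{3k}$ contains the intersection of its hyperplane with $B_k$.

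Cover the compact set of pairs $(e,t)$ by finitely many small neighborhoods. If $\mu_k$ is large, then with probability at least $1-2^{-k}$ each neighborhood contains the hyperplane of a disc centered in $B_{3k}$. Almost surely, a bounded region contains finitely many centers, with distinct normals. So if $\theta_k$ is then taken small, with probability at least $1-2^{-k}$ no disc centered in $B_{3k}$ is deleted. We fix $\mu_k$ and $\theta_k$ accordingly, so that $\PP(G_k)\ge1-2^{1-k}$.

{\bf Choice of $R_k$.} The $\rho$-neighborhood of a disc of radius $R\ge\rho$ has volume at most $C_n\rho R^{n-1}$, with $C_n\ge1$. So the probability that a disc of $\mathcal P_k$ comes within distance $\rho$ of a given point is at most $C_n\mu_k\rho/R_k$. This bound is trivial for $\rho>R_k$. We take $R_k$ so large that
$$R_k\ge R_*(n,\Lambda,q_{k-1},q_k,L_{k-1},\theta_k),\qquad R_k\ge4k^2L_{k-1}^3,$$
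$$C_n\mu_k(L_{k-1}+5)\le2^{-k}\log R_k.$$
By Proposition \ref{induct}, \eqref{Qk} and induction, for every realization
\begin{equation}\label{perm}
Q_k\text{ is }(q_k,L_k)\text{-permeable},\qquad\eps_kL_{k-1}^3\le1/k.
\end{equation}
Also, $Q_k=Q_{k-1}$ at distance more than $L_{k-1}+5$ from $S_k$. Hence
\begin{equation}\label{change}
\PP(Q_k\not\equiv Q_{k-1}\text{ in }B_r)\le(1+r)\,2^{-k}\frac{\log R_k}{R_k}.
\end{equation}

For $j>k$ we have $R_j\ge4R_k^6$, and so $(1+R_k)\log R_j\le R_j$. By \eqref{change}, the probability that some level $j>k$ changes the coefficient in $B_{R_k}$ is at most $2^{-k}$. The Borel--Cantelli lemma shows that almost surely $Q=\lim Q_k$ exists and
\begin{equation}\label{good}
\text{for all large $k$, the event $G_k$ holds and $Q=Q_k$ in $B_{R_k}$.}
\end{equation}

\begin{proof}[Proof of Theorem $\ref{main}$ {\rm(i)--(iii)}]
The coefficient $Q$ is the convolution of $\zeta$ with a function taking values in $[1,\Lambda]$. This gives (i). The Poisson processes and all the rules above are invariant under isometries, which gives (ii).

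For (iii) we may assume $d\ge100$. Let $k$ be the largest index with $30R_k\le d$, and $k=0$ if there is none. The value $Q_k(x)$ is determined by the discs of levels at most $k$ centered within distance $13R_k$ of $x$. The value $Q(x)$ is determined by these discs and by the higher levels. So $Q_k$ restricted to $B_r$ is independent of $Q$ restricted to $\R^n\setminus B_{r+d}$. By \eqref{change} and $R_{k+1}>d/30$,
$$|\PP(E\cap E')-\PP(E)\PP(E')|\le2\,\PP(Q\not\equiv Q_k\text{ in }B_r)\le C(1+r)\frac{\log d}{d}.\qedhere$$
\end{proof}

\section{The limit is a supersolution}\label{seclower}

From now on we fix a realization satisfying \eqref{good}, and all arguments are deterministic. For each $b\in[a,\Lambda]$ we fix a nonrandom subsequence of levels with $b_k\to b$, and call it \emph{the $b$-sequence}. We show that along it the lower levels add no pinning.

\begin{prop}\label{lower}
Along the $b$-sequence, let $w_k$ be locally uniformly bounded supersolutions for $(Q(\cdot/\eps_k),f)$ in an open set $O$. Then ${\liminf}_*w_k$ is a supersolution for $(b,f)$ in $O$.
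\end{prop}

\begin{proof}
Take $\varphi$, $z$, $z_k$ and $p_k$ as in Lemma \ref{stab}. We must show that $|\nabla\varphi(z)|\le b$. For large $k$, \eqref{good} gives $Q=Q_k$ in $B_{L_{k-1}}(z_k/\eps_k)$.

If $\dist(z_k/\eps_k,S_k)\le L_{k-1}+3$, then $|p_k|\le Q_k(z_k/\eps_k)\le b_k$ by \eqref{Qk}. Otherwise $Q\le Q_{k-1}$ in $B_{L_{k-1}}(z_k/\eps_k)$. In that case \eqref{perm} and Lemma \ref{rescale} give $|p_k|<q_{k-1}<a\le b_k$ for large $k$. Now let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{limits}$ {\rm(ii)}]
Apply Proposition \ref{lower} along the $a$-sequence to the functions $\min\{\eps_kw(\cdot/\eps_k),1\}$. Their lower limit vanishes at $0$ and lies above $\alpha\,x\cdot e$ near $0$. By \eqref{plane}, $\alpha\le a$.
\end{proof}

\section{The limit for convex data}\label{secconvex}

We now prove Theorem \ref{limits} (i). Let $K$ be convex, $f=0$, $U=U_b$ and $D=D_b$, and let $k$ run through the $b$-sequence. Fix an interior point $x_0$ of $K$. Denote by $K^t$ and $D^t$ the dilations of $K$ and $D$ by the factor $t$ about $x_0$, and put
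$$U^t(x)=U\big(x_0+(x-x_0)/t\big).$$
Then $U^t\to U$ uniformly as $t\to1$. It therefore suffices to prove the next two lemmas.

\begin{lem}
For every $t>1$, we have $u_{\eps_k}\le U^t$ for all large $k$.
\end{lem}

\begin{proof}
We replace $U^t$ near its free boundary by a function whose free boundary lies on the walls. Let $h(e)=\min_{\overline{D^t}}x\cdot e$ and $\delta(x)=\min_e(x\cdot e-h(e))$. In $D^t$, $\delta$ is the distance to $\p D^t$.

Since $|\nabla U^t|=b/t$ on $\p D^t$, there are $b'<b$ and $s>0$ such that $K\subset\{\delta>s\}$ and $U^t\le b's$ on $\{\delta=s\}$. Fix $\sigma>0$ with $b(s-\sigma)>b's$.

For large $k$ and each $e$, use \eqref{walls} to choose a wall $\{x\cdot\nu=\tau\}$ approximating $\{x\cdot e=h(e)+\sigma\}$. Only finitely many walls occur. Let $\ell$ be the minimum of the corresponding functions $x\cdot\nu-\tau$. Then $|\ell-(\delta-\sigma)|\le C/k$ in $\overline{D^t}$.

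On these walls $Q(\cdot/\eps_k)=b_k$. Hence each $b_k(x\cdot\nu-\tau)^+$ is a supersolution in $B_k$, and so is $b_k\ell^+$. Define
$$W=\begin{cases}U^t&\text{in }\{\delta\ge s\},\\ \min\{U^t,b_k\ell^+\}&\text{in }\{0<\delta<s\},\\0&\text{elsewhere.}\end{cases}$$
For large $k$ we have $W=U^t$ near $\{\delta=s\}$ and $W=0$ near $\p D^t$. Also, $U^t$ is superharmonic in $D^t$ and equals $\lambda$ on $K$. Thus $W\in\F(Q(\cdot/\eps_k))$, and $u_{\eps_k}\le W\le U^t$.
\end{proof}

\begin{lem}
We have $\limsup_k\sup_{\R^n}(U-u_{\eps_k})\le0$.
\end{lem}

\begin{proof}
Since $U$ is continuous with compact support, it suffices to show that
$$w:={\liminf}_*\min\{w_k,\lambda\}\ge U$$
for any $w_k\in\F(Q(\cdot/\eps_k))$. The function $\min\{w_k,\lambda\}$ attains its maximum at every point of $K$, so it is a supersolution in all of $\R^n$. By Proposition \ref{lower}, $w$ is a supersolution for $(b,0)$. It equals $\lambda$ in the interior of $K$.

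We use the classical sliding argument with $V_t=\sqrt t\,U^t$, $0<t<1$. The set of $t$ for which $w>V_t$ on $\overline{D^t}$ is open and contains all small $t$. Suppose that $t<1$ is the first value outside this set. Then $w\ge V_t$, with equality at some $z\in\overline{D^t}$.

Near $K^t$ we have $w=\lambda>V_t$. The strong maximum principle in the connected set $D^t\setminus K^t$ thus gives $z\in\p D^t$, and so $w(z)=0$. Let $\nu$ be the inner normal at $z$. In $D^t$,
$$V_t=\frac b{\sqrt t}\,(x-z)\cdot\nu+o(|x-z|).$$
Apply Lemma \ref{barrier} in $B_\rho(z+\rho\nu)$ with $s=\kappa\rho$. Letting $\rho\to0$ and then $\kappa\to0$, we get $b/\sqrt t\le b$, which is false. Hence $w\ge V_t$ for all $t<1$, and $w\ge U$.
\end{proof}

\section{The family $u_\eps$ does not converge}\label{secgeneral}

We complete the proof of Theorem \ref{main} by treating arbitrary admissible data.

\begin{proof}[Proof of Theorem $\ref{main}$ {\rm(iv)}]
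Suppose that $u_{\eps_k}$ converges to the same function $u$ along the $a$-sequence and along the $\Lambda$-sequence. By Lemma \ref{perron}, the convergence is locally uniform in $\R^n\setminus K$. The limit is locally Lipschitz there, has bounded support, is at least $\lambda/2$ near $K$, and solves $\Delta u=f$ in $\{u>0\}\setminus K$. By Proposition \ref{lower}, it is a supersolution for $(a,f)$. Let
$$t_0=\inf\{x_n:u(x)>0\}.$$
The set $K$ lies at a positive distance above $\{x_n=t_0\}$.

\emph{Step 1.} We claim that the finite number
$$\beta=\limsup_{s\downarrow0}\ \frac1s\max_{\{x_n=t_0+s\}}u$$
is at most $a$. Choose $s_j\to0$ and $x_j'\in\R^{n-1}$ with $u(x_j',t_0+s_j)/s_j\to\beta$. A subsequence of $u((x_j',t_0)+s_jx)/s_j$ converges locally uniformly to a function $u_\infty$. It is a supersolution for $(a,0)$, is harmonic where positive, and satisfies
$$u_\infty\le\beta x_n^+,\qquad u_\infty(e_n)=\beta.$$
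If $\beta>0$, the strong maximum principle gives $u_\infty=\beta x_n^+$. Then $\beta\le a$ by \eqref{plane}.

\emph{Step 2.} Fix $a'\in(a,\Lambda)$. Choose $s>0$ so small that $K\subset\{x_n>t_0+2s\}$, that $u\le a's$ on $\{x_n=t_0+s\}$, and that $\|f\|s\le\min\{1,\Lambda-a'\}$. Then choose $\sigma\in(0,s)$ with
\begin{equation}\label{gap}
\Lambda(s-\sigma)-\tfrac12\|f\|s^2>a's.
\end{equation}
Let $B_\rho$ contain the support of $\bar w$, and let $T=B_\rho\cap\{x_n<t_0+s\}$.

Along the $\Lambda$-sequence, \eqref{walls} provides walls $\{\ell_k=0\}$, where $\ell_k=x\cdot\nu_k-\tau_k$ tends to $x_n-t_0-\sigma$ uniformly in $B_\rho$. For large $k$,
$$\psi_k=b_k\ell_k^+-\tfrac12\|f\|(\ell_k^+)^2$$
is a supersolution for $(Q(\cdot/\eps_k),f)$ in $T$.

By Lemma \ref{perron}, there are $w_k\in\F(Q(\cdot/\eps_k))$ with $w_k\le\bar w$ and $w_k\to u$ uniformly on $\overline T$. By \eqref{gap}, $w_k<\psi_k$ on $\overline B_\rho\cap\{x_n=t_0+s\}$ for large $k$. Also $w_k=0$ near $\p B_\rho$. So replacing $w_k$ by $\min\{w_k,\psi_k\}$ in $T$ gives another member of the class.

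It follows that $u_{\eps_k}\le\psi_k$ in $T$. In the limit, $u=0$ in $\{x_n<t_0+\sigma\}$. This contradicts the definition of $t_0$.
\end{proof}

\section{The largest subsolution}\label{secdual}

In this last section we prove Theorem \ref{dual}. Here $f=0$ and $1/\Lambda\le Q\le1$. Since subsolutions may degenerate, we keep track of the wetted set.

A \emph{subsolution} in $O$ is a pair $(v,A)$, where $A$ is relatively closed in $O$ and $v:A\to[0,\infty)$ is upper semicontinuous, with the following property. If $v-\varphi$ has a local maximum relative to $A$ at $z$, and $\Delta\varphi(z)<0$, then $v(z)=0$ and $|\nabla\varphi(z)|\ge Q(z)$. A continuous viscosity subsolution gives such a pair with $A=\overline{\{v>0\}}$.

For $0<r<1$, let $V_r$ be the radial harmonic function equal to $0$ on $\p B_r$ and to $\lambda$ on $\p B_1$. Let $g(r)$ be its slope on $\p B_r$. Fix $r_0$ so close to $1$ that $g$ increases on $[r_0,1)$, and $\lambda$ so small that $g(r_0)<1/\Lambda$. For $b\in[1/\Lambda,1]$, define $r(b)\in(r_0,1)$ by $g(r(b))=b$.

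The \emph{largest subsolution} $v_\eps$ is the supremum of all $v$, extended by zero, such that $(v,A)$ is a subsolution for $Q(\cdot/\eps)$ in $B_1$ with $v\le\lambda$ and $A\cap B_{r_0}=\emptyset$. We shall prove that $v_{\eps_k}\to V_{r(b)}^+$ locally uniformly in $B_1$ along the $b$-sequence.

\begin{proof}[Proof of Theorem $\ref{dual}$]
\emph{Step 1: local estimates.} Upper limits of pairs are formed by setting $v=-\infty$ off $A$. Lemma \ref{stab} then holds with the inequalities reversed. Testing with $\alpha't-t^2$, $\alpha'>\alpha$, gives the counterpart of \eqref{plane}: if $z\in A$ and $v\le\alpha(x-z)\cdot e$ on $A$ near $z$, with $\alpha>0$, then $Q(z)\le\alpha$.

Suppose that $B_\rho(c)\cap A=\emptyset$, $y\in A\cap\p B_\rho(c)$, and $v\le m$ on $A\cap\overline B_{\rho+s}(c)$. Comparison with a multiple of $\rho^{-n}-|x-c|^{-n}$ gives
\begin{equation}\label{barrier2}
v(y)=0,\qquad Q(y)\le(1+s/\rho)^{n+1}m/s.
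\end{equation}

Next suppose that two balls disjoint from $A$ touch it at $0$, with inner normals $\nu'\ne\pm\nu$. A small smooth neighborhood of the lune $\{\omega\cdot\nu\le0,\ \omega\cdot\nu'\le0\}$ has first eigenvalue greater than $n-1$. If $h$ is its positive eigenfunction, then $|x|^\gamma h(x/|x|)$ is strictly superharmonic for some $\gamma>1$. By comparison, $v\le C|x|^\gamma$ on $A$ near $0$. Now \eqref{barrier2} with $s=\rho\to0$ contradicts $Q\ge1/\Lambda$. This is the counterpart of Lemma \ref{corner}.

\emph{Step 2: flat walls.} Let $Q=1/\Lambda$ on $S$ and $Q=q$ elsewhere, with $S$ as in Proposition \ref{sharp}. There is no subsolution in $B_3$ with $0\in A$ and $v\le\alpha\,x\cdot e$ on $A$, if $0<\alpha<q$. To see this, repeat the proof of Proposition \ref{sharp} with $A$ in place of $Z$ and with $c_0=z-re$. In its first step, $v\le\alpha(1+\kappa)s$ on $A\cap\overline B_{\rho+s}(c)$. So \eqref{barrier2} gives $y\in S$ once $(1+2\kappa)^{n+1}(1+\kappa)\alpha<q$. Its second step uses only the absence of corners.

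Now call $Q$ $(q,L)$-permeable if no subsolution in a ball $B_L(z)$ has $z\in A$ and $v\le q(x-z)\cdot e+1/L$ on $A$. If $0\le v\le p\cdot\xi+\eta$ and $1/\Lambda\le|p|\le q\le1$, then
$$v\le q\,\xi\cdot p/|p|+(1+\Lambda)\eta.$$
Hence Lemma \ref{rescale} holds for $|p|\ge1/\Lambda$, with the inequalities on $v$ and $Q$ reversed, under the condition $(1+\Lambda)C_0\eps L^3\le1$. Its conclusion is $|p|>q$. The proof of Proposition \ref{induct} then applies with $1>q>q'>1/\Lambda$. No truncation is needed, since the functions are bounded above.

Carry out the construction of Section \ref{secmedium} with $1>q_0>q_1>\dots>1/a$, and with $b_k$ accumulating at every point of $[1/\Lambda,1/a]$. The probability estimates are unchanged, and the two inequalities for $Q_k$ in \eqref{Qk} are reversed. As in Proposition \ref{lower}, upper limits of bounded subsolutions along the $b$-sequence are subsolutions for the constant $b$.

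\emph{Step 3: upper bound.} Let $(v,A)$ be such a limit of competitors for $v_{\eps_k}$. If $A\neq\emptyset$, let $\rho=\dist(0,A)\ge r_0$. Compare $v$ with the strictly superharmonic function $(1+2\eta)V_\rho-\eta V_\rho^2/\lambda$, and let $\eta\to0$. We obtain $v\le V_\rho$ on $A$ and $b\le g(\rho)$. Thus $\rho\ge r(b)$, and $v\le V_{r(b)}$ on $A$.

\emph{Step 4: lower bound.} Fix $r\in(r(b),1)$. There are $b'>b$ and $s\in(0,1-r)$ with $V_r\ge b's$ on $\p B_{r+s}$. Let $\sigma>0$ be small, and put $\eta=3g(r)\sigma$.

By \eqref{walls}, there is a maximum $\ell$ of finitely many functions $x\cdot\nu-\tau$, each vanishing on a wall, with $|\ell-(|x|-r-\sigma)|\le C/k$ in $B_1$. On $A=\{\ell\ge0\}\cap B_1$ define
$$v=\begin{cases}\max\{b_k\ell,V_r-\eta\}&\text{in }B_{r+s},\\V_r-\eta&\text{elsewhere.}\end{cases}$$
For $\sigma$ small and $k$ large, $V_r-\eta>b_k\ell$ on $\p B_{r+s}$, and $V_r-\eta<0$ on $\{\ell\le0\}$. So $v$ is subharmonic in $\{\ell>0\}$.

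At a point where $\ell=0$, the set $A$ locally contains a half-space bounded by a wall. On that half-space $v\ge b_k(x\cdot\nu-\tau)$. Every test function from above therefore has slope at least $b_k$, which is the value of $Q(\cdot/\eps_k)$ there. Hence $(v,A)$ is a competitor, and $v_{\eps_k}\ge(V_r-\eta)^+$. Letting $\sigma\to0$ and $r\downarrow r(b)$ finishes the proof.
\end{proof}

\end{document}
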